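\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\den}{den}

\begin{document}

\begin{center}
\Large On the number of small unit fractions needed to represent $1$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\medskip

Let $k(N)$ be the least $k$ for which $1=\frac{1}{n_1}+\cdots+\frac{1}{n_k}$ has a solution in integers $N\le n_1<\cdots<n_k$. In 1971 Erd\H os and Straus showed that $k(N)-(e-1)N$ is bounded from below and is $O(N/\log N)$. Does this difference tend to infinity? We prove that it is unbounded, that it tends to infinity outside a set of density zero, and that its typical order of magnitude is $\log N$. More precisely, it exceeds $0.08\log N$ for all but $O(X^{0.99})$ of the integers $N\le X$, and it stays below any given constant for at most $X^{1/2+o(1)}$ of them.

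\tableofcontents

\section{Introduction}
\subsection{Introduction}
For a positive integer $N$, let $k(N)$ be the smallest possible size of a set $A$ of integers, all at least $N$, with $\sum_{n\in A}\frac1n=1$. The largest available fractions are $\frac1N,\frac1{N+1},\ldots$, and it takes about $(e-1)N$ of them to reach $1$. We therefore study the \emph{excess}
\[
E(N)=k(N)-(e-1)N,
\]
which counts the extra terms needed to hit $1$ exactly.

In response to a problem of Ruderman, Erd\H os and Straus \cite{ES} proved
\[
-c<E(N)<\frac{c'N}{\log N}\qquad (N\ge2)
\]
for positive constants $c$ and $c'$. The question whether $E(N)\to\infty$ is recorded by Erd\H os and Graham \cite{EG}, and it is Problem 295 in Bloom's list \cite{Bl}. To our knowledge the constant lower bound has never been improved, and it was not known whether $E(N)$ is unbounded.

Much more is known when the largest denominator is restricted. Croot \cite{Cr} showed that $1$ has a representation with all denominators between $N$ and $(e+o(1))N$, and Martin \cite{Ma} found the asymptotically smallest possible largest denominator for a given number of terms. For such questions, lower bounds come from the fact that multiples of large primes cannot be used. That obstruction disappears here, because a single enormous denominator can cancel all of those primes at once. Closer to our problem is the work of Lim and Steinerberger \cite{LS}, who study how near to $1$ a sum of consecutive unit fractions can be.

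Upper bounds for $E(N)$ are tied to the number of unit fractions needed for an arbitrary fraction with denominator $b$. Erd\H os \cite{Er} showed that this number can be of order $\log\log b$, Vose \cite{Vo} proved that it is $O(\sqrt{\log b})$, and the optimal bound $O(\log\log b)$ was recently obtained in \cite{OAI}; see also \cite{BvD}.

\subsection{Overview of results}
In Section \ref{upper} we record that $E(N)=O(\log N)$. This is a direct consequence of \cite{OAI}, and the credit for it belongs there.

Our main contribution is the matching lower bound in Section \ref{lower}, which is elementary and does not depend on \cite{OAI}. We show that
\[
E(N)>0.08\log N
\]
for all but $O(X^{0.99})$ integers $N\le X$. So $E(N)$ is unbounded, and $k(N)=(e-1)N+\Theta(\log N)$ for almost all $N$. We also show that, for fixed $t$, only $O_t\big(\sqrt X(\log X)^{t+8}\big)$ integers $N\le X$ have $E(N)\le t$. In Section \ref{general} we replace $1$ by an arbitrary positive rational number.

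We do not prove that $E(N)\to\infty$ along the full sequence of integers. In Section \ref{final} we explain what is missing.

\subsection{Notation and definitions}
For integers $1\le a<b$ we write $H(a,b)=\sum_{a\le n<b}\frac1n$. Note that $b$ is not included. The denominator of a rational number $r$ in lowest terms is $\den(r)$, and $\nu_p(n)$ is the exponent of the prime $p$ in $n$. We write $L_n$ for the least common multiple of $1,\ldots,n$, and use the bound $\log L_n<1.04n$ from \cite[Theorem 12]{RS}. All logarithms are natural. Implied constants are absolute unless a dependence is indicated.

\section{Upper bounds}\label{upper}
We use the following result.

\begin{theorem}[\cite{OAI}]\label{short}
For all sufficiently large integers $b$ and all integers $a$ with $1\le a<b$, the fraction $\frac ab$ is a sum of $O(\log\log b)$ distinct unit fractions.
\end{theorem}

\begin{theorem}\label{up}
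For $N\ge2$ we have $E(N)=O(\log N)$.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Let $K$ be the largest integer with $H(N,K)\le1$. Since $H(N,K)>\log(K/N)$, this sum has $K-N<(e-1)N$ terms. The remainder $R=1-H(N,K)$ satisfies $0\le R<\frac1K$, and $L_KR$ is an integer. If $R\neq0$, Theorem \ref{short} writes $R$ as a sum of $O(\log\log L_K)=O(\log N)$ distinct unit fractions. Each of them is at most $R$, so its denominator exceeds $K$ and has not been used before.
\end{proof}

\section{Lower bounds}\label{lower}
\subsection{Proof strategy}
All of our lower bounds follow from one counting result.

\begin{theorem}\label{main}
If $X$ is larger than an absolute constant and $0\le t\le\frac1{10}\log X$, then the number of integers $N\in(X,2X]$ with $E(N)\le t$ is at most
\[
\sqrt X\,(\log X)^4\left(\frac{34\log X}{t+4}\right)^{t+4}.
\]
\end{theorem}

To describe the proof, put
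\[
M(N)=\lceil eN\rceil\qquad\text{and}\qquad S(N)=H\big(N,M(N)\big).
\]
Suppose $E(N)$ is small. In Section \ref{shape} we show that a shortest representation of $1$ differs from the sum $S(N)$ in only about $\sqrt N$ terms of moderate size and a few terms with huge denominators. Bringing in the latter one at a time gives a short chain of rational approximations to $S(N)$. The logarithms of their denominators have to climb from about $\sqrt N$ to about $N$. With few steps available, the chain must make long jumps. Just before a long jump, it provides an approximation that is far better than the size of its denominator would suggest.

We cannot rule out such an approximation for a single $N$. We can, however, rule it out for two values $N$ and $N'$ at once, if their distance is suitable. The reason is that $S(N')-S(N)$ is a rational number whose denominator we know quite precisely (Section \ref{denoms}). This denominator is too large for $S(N')-S(N)$ to equal the difference of the two approximations, and too small for it to be extremely close to that difference. In Section \ref{gap} we turn this into a restriction on $N'-N$, and in Section \ref{count} we count how many integers can obey all of these restrictions.

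Until the end of Section \ref{count} we fix $X$ and $t$ as in Theorem \ref{main}, and we set
\[
w=t+4,\qquad Y=\sqrt X(\log X)^2,\qquad \Lambda(h)=h\log(X/h).
\]
An integer $N\in(X,2X]$ is called \emph{cheap} if $E(N)\le t$. We assume throughout that $X$ is large. How large will never depend on $t$.

\subsection{Denominators of short harmonic sums}\label{denoms}
The first lemma is not new in substance. It uses K\"ursch\'ak's argument \cite{Ku} that a unique term of maximal valuation cannot cancel, together with the classical comparison between a least common multiple and a binomial coefficient. The resulting bound on the amount of cancellation in a harmonic sum appears, in greater generality, in van Doorn's paper \cite[Section 3.1]{vD}.

\begin{lemma}\label{single}
For all integers $1\le\ell\le a$ we have
\[
\big|\log\den\big(H(a,a+\ell)\big)-\ell\log(a/\ell)\big|\le3\ell.
\]
\end{lemma}

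\begin{proof}
Let $I=\{a,\ldots,a+\ell-1\}$, let $v=\den\big(H(a,a+\ell)\big)$, and let $P=\frac1{\ell!}\prod_{n\in I}n$. Fix a prime $p$, and put $\mu=\nu_p(L_\ell)$ and $m=\max_{n\in I}\nu_p(n)$. Then $m\ge\mu$. We claim that $\nu_p(P)$ and $\nu_p(v)$ both lie in $[m-\mu,m]$.

If $c_j$ is the number of multiples of $p^j$ in $I$, then
\[
\nu_p(P)=\sum_{j\ge1}\left(c_j-\left\lfloor \ell/p^j\right\rfloor\right).
\]
Every summand is $0$ or $1$. It equals $1$ for $\mu<j\le m$ and $0$ for $j>m$, which proves the claim for $P$.

Clearly $0\le\nu_p(v)\le m$, which is enough if $m=\mu$. If $m>\mu$, then $p^m>\ell$. So exactly one element of $I$ is divisible by $p^m$, and $\nu_p(v)=m$. This proves the claim for $v$.

Summing over all primes gives $|\log v-\log P|\le\log L_\ell<1.04\ell$. The lemma now follows from $(a/\ell)^\ell\le P\le(2ea/\ell)^\ell$.
\end{proof}

\begin{lemma}\label{difference}
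Let $X<N<N'\le2X$ be integers, and suppose $h=N'-N$ satisfies $Y\le h\le X/\log X$. Then
\[
1.7\Lambda(h)\le\log\den\big(S(N')-S(N)\big)\le3.8\Lambda(h).
\]
\end{lemma}

\begin{proof}
With $M=M(N)$ and $M'=M(N')$ we have
\[
S(N')-S(N)=H(M,M')-H(N,N').
\]
Let $v_1$ and $v_2$ be the denominators of the two sums on the right. These sums have $eh+O(1)$ and $h$ terms respectively, and both start at an integer between $X$ and $6X$. Since $\log(X/h)\ge\log\log X$, Lemma \ref{single} gives
\[
\log v_1=(e+o(1))\Lambda(h)\qquad\text{and}\qquad\log v_2=(1+o(1))\Lambda(h)
\]
as $X\to\infty$, uniformly in $N$ and $N'$. The denominator of the difference lies between $v_1/v_2$ and $v_1v_2$. As $e-1>1.7$ and $e+1<3.8$, we are done.
\end{proof}

\subsection{The shape of a short representation}\label{shape}

\begin{lemma}\label{structure}
If $N$ is cheap, then there are a rational number $r_0$ with $\log\den(r_0)\le Y$ and positive integers $n_1<\cdots<n_j$, with $0\le j\le w$, such that
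\[
S(N)=r_0-\frac1{n_1}-\cdots-\frac1{n_j}.
\]
\end{lemma}

\begin{proof}
Write $M=M(N)$ and $S=S(N)$. Summing $\frac1n\le\log(1+\frac1n)+\frac1n-\frac1{n+1}$ over $N\le n<M$ gives
\[
S\le\log\frac MN+\frac1N-\frac1M\le1+\frac1{eN}+\frac1N-\frac1M.
\]
Hence $M(S-1)\le e+O(1/N)<3$.

Let $A$ be a set of $k(N)$ integers, all at least $N$, whose reciprocals sum to $1$. Let $B=\{N,\ldots,M-1\}$. Since $|B|\ge(e-1)N$, we have $|A|-|B|\le t$. Moreover,
\begin{equation}\label{compare}
S=1+\sum_{n\in B\setminus A}\frac1n-\sum_{n\in A\setminus B}\frac1n.
\end{equation}
The elements of $B\setminus A$ are smaller than $M$, and those of $A\setminus B$ are at least $M$. So for the symmetric difference $D$ of $A$ and $B$ we get
\begin{align}
\sum_{n\in D}\left|\frac Mn-1\right|
&=\sum_{n\in B\setminus A}\left(\frac Mn-1\right)+\sum_{n\in A\setminus B}\left(1-\frac Mn\right)\nonumber\\
&=M(S-1)+|A|-|B|\nonumber\\
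&\le t+3.\label{budget}
\end{align}
We use this to count the elements of $D$ in three ranges.

\begin{enumerate}
\item Suppose $D$ has $u$ elements $n\le2M$. Each contributes at least $|M-n|/(2M)$ to (\ref{budget}). For $u$ distinct integers, the sum of $|M-n|$ is at least $(u^2-1)/4$. Therefore $u^2\le8M(t+3)+1$.
\item Each element with $2M<n\le M^2$ contributes at least $\frac12$. So there are at most $2(t+3)$ of these.
\item Each element $n>M^2$ contributes at least $1-\frac1M$. So there are at most $\frac{M}{M-1}(t+3)\le t+4=w$ of these.
\end{enumerate}

Let $n_1<\cdots<n_j$ be the elements in the third range, all of which belong to $A\setminus B$. Let $r_0$ be the right-hand side of (\ref{compare}) with their terms left out. Then $\den(r_0)$ is at most the product of the elements in the first two ranges, so
\[
\log\den(r_0)\le(u+2t+6)\log(M^2)=O\big(\sqrt X(\log X)^{3/2}\big).
\]
This is at most $Y$ for large $X$.
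\end{proof}

For every cheap $N$ we fix one decomposition as in Lemma \ref{structure}. For $0\le i\le j$ we define
\[
r_i=r_0-\frac1{n_1}-\cdots-\frac1{n_i}\qquad\text{and}\qquad y_i=Y+\log(n_1\cdots n_i).
\]
Then $y_0=Y$ and $r_j=S(N)$, while
\begin{equation}\label{chain}
\log\den(r_i)\le y_i\quad(i\le j),\qquad 0\le r_i-S(N)\le we^{-(y_{i+1}-y_i)}\quad(i<j).
\end{equation}
We call $y_1,\ldots,y_j$ the \emph{marks} of $N$. A cheap integer thus has at most $w$ marks.

\subsection{Comparing two short representations}\label{gap}
The next lemma is a gap principle of the kind familiar from Diophantine approximation. Here the two approximations belong to two different numbers, and Lemma \ref{difference} supplies the link between them.

\begin{lemma}\label{gaplemma}
Let $N<N'$ be cheap, and suppose $h=N'-N$ satisfies $Y\le h\le X/\log X$. Then $N$ or $N'$ has a mark $y$ with
\begin{equation}\label{window}
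0.8\Lambda(h)<y\le6.4\Lambda(h).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(h)$, and assume that no mark of $N$ or $N'$ satisfies (\ref{window}). We have $y_0=Y\le h\le0.8\Lambda$. So in the chain belonging to $N$ there is a largest index $i$ with $y_i\le0.8\Lambda$. Put $r=r_i$. If $i=j$, then $r=S(N)$. If $i<j$, then $y_{i+1}>6.4\Lambda$ by assumption. In both cases (\ref{chain}) gives
\[
\den(r)\le e^{0.8\Lambda}\qquad\text{and}\qquad0\le r-S(N)\le we^{-5.6\Lambda}.
\]
In the same way we find a rational number $r'$ with
\[
\den(r')\le e^{0.8\Lambda}\qquad\text{and}\qquad0\le r'-S(N')\le we^{-5.6\Lambda}.
\]
Now consider
\[
\Delta=(r'-r)-\big(S(N')-S(N)\big),
\]
which satisfies $|\Delta|\le we^{-5.6\Lambda}$.

The denominator of $r'-r$ is at most $e^{1.6\Lambda}$. By Lemma \ref{difference}, the denominator of $S(N')-S(N)$ is at least $e^{1.7\Lambda}$. So $\Delta\neq0$. The upper bound in Lemma \ref{difference} then gives
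\[
|\Delta|\ge\frac1{\den(\Delta)}\ge e^{-1.6\Lambda-3.8\Lambda}=e^{-5.4\Lambda}.
\]
It follows that $e^{0.2\Lambda}\le w$. This is impossible, because $\Lambda\ge\sqrt X$ and $w\le\log X$.
\end{proof}

\subsection{Counting cheap integers}\label{count}
We first show that one mark can only account for distances of one order of magnitude. Let
\[
J=\left\lfloor\frac{\log X}{2\log3}\right\rfloor\qquad\text{and}\qquad I_s=\big[3^sY,3^{s+3}Y\big).
\]

\begin{lemma}\label{onescale}
For every $y>0$ there is an $s(y)\in\{0,1,\ldots,J-1\}$ such that every integer $h\in[Y,X/\log X]$ satisfying (\ref{window}) lies in $I_{s(y)}$.
\end{lemma}

\begin{proof}
If there is no such $h$, take $s(y)=0$. Otherwise let $h_1$ be the smallest one, and let $h$ be any of them. By (\ref{window}) we have $\Lambda(h)<8\Lambda(h_1)$. The function $\Lambda$ is increasing on $(0,X/e)$, so $h\ge9h_1$ would give
\[
\Lambda(h)\ge9h_1\big(\log(X/h_1)-\log9\big)\ge8\Lambda(h_1),
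\]
where we used $\log(X/h_1)\ge\log\log X\ge9\log9$. Hence $h_1\le h<9h_1$.

Define $s=s(y)\ge0$ by $3^sY\le h_1<3^{s+1}Y$. Then $h\in I_s$. Finally, $3^s\le\sqrt X/(\log X)^3$, so $s\le J-1$.
\end{proof}

\begin{lemma}\label{cantor}
Let $\sigma$ be a finite set of non-negative integers. Let $F$ be a set of integers all of whose positive differences lie in $(0,Y)\cup\bigcup_{s\in\sigma}I_s$. Then $|F|\le27^{|\sigma|}(Y+1)$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$. If $\sigma$ is empty, then $F$ has diameter less than $Y$, and the bound holds. Otherwise let $s$ be the largest element of $\sigma$. The diameter of $F$ is less than $3^{s+3}Y$, so $F$ is covered by $27$ half-open intervals of length $3^sY$. Two elements in the same interval differ by less than $3^sY$, so their difference is not in $I_s$. We can therefore apply the induction hypothesis, with $\sigma\setminus\{s\}$, to each of the $27$ parts.
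\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To a cheap integer $N$ we attach the set
\[
\sigma(N)=\{s(y):y\text{ is a mark of }N\}\subset\{0,1,\ldots,J-1\},
\]
which has at most $w$ elements. Since $w\le J$, the number of possibilities for $\sigma(N)$ is at most
\[
\sum_{0\le i\le w}\binom Ji\le\left(\frac Jw\right)^w\sum_{i=0}^J\binom Ji\left(\frac wJ\right)^i\le\left(\frac{eJ}w\right)^w.
\]

Cover $(X,2X]$ by $\lceil\log X\rceil$ intervals of length $X/\log X$. Fix one of these intervals and one set $\sigma$ with $|\sigma|\le w$. Let $F$ consist of the cheap $N$ in that interval with $\sigma(N)=\sigma$. By Lemmas \ref{gaplemma} and \ref{onescale}, a positive difference of two elements of $F$ is either smaller than $Y$, or lies in $I_s$ for some $s\in\sigma$. Lemma \ref{cantor} gives $|F|\le27^w(Y+1)$.

Altogether, the number of cheap integers is at most
\[
\lceil\log X\rceil\,(Y+1)\left(\frac{27eJ}w\right)^w.
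\]
We have $\lceil\log X\rceil(Y+1)\le\sqrt X(\log X)^4$ and $\frac{27e}{2\log3}<34$, and the theorem follows.
\end{proof}

\subsection{The typical order of the excess}

\begin{corollary}\label{typical}
There is an absolute constant $C$ such that all but $O(X^{0.99})$ integers $N\le X$ satisfy
\[
(e-1)N+0.08\log N<k(N)\le(e-1)N+C\log N.
\]
In particular, $E(N)$ is unbounded, and it tends to infinity on a set of density $1$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{up}. For the lower bound, let $0<c\le0.08$ and apply Theorem \ref{main} with $t=c\log(2X)$. This shows that the number of $N\in(X,2X]$ with $E(N)\le c\log N$ is at most
\begin{equation}\label{exponent}
X^{1/2+c\log(34/c)+o(1)}.
\end{equation}
For $c=0.08$ we have $c\log(34/c)=0.08\log425<0.485$. Summing over dyadic intervals finishes the proof.
\end{proof}

If we ask for less growth, the exceptional set becomes smaller.

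\begin{corollary}\label{sparse}
For every $\epsilon>0$ there is a $c>0$ such that $E(N)>c\log N$ holds for all but $O_\epsilon(X^{1/2+\epsilon})$ integers $N\le X$. For fixed $t\ge0$, the number of $N\le X$ with $E(N)\le t$ is $O_t\big(\sqrt X(\log X)^{t+8}\big)$.
\end{corollary}

\begin{proof}
For the first statement, take $c\le0.08$ with $c\log(34/c)<\epsilon$ in (\ref{exponent}). For the second, use Theorem \ref{main} directly. In both cases we then sum over dyadic intervals.
\end{proof}

It follows that $E(N)$ also has order $\log N$ for almost all $N$ in the short interval $(X,X+X^\theta]$, for any fixed $\theta\in(\frac12,1]$. The constant in the lower bound then depends on $\theta$.

\section{Generalizations}\label{general}
Fix a positive rational number $\rho$ and put $\alpha=e^\rho$. Let $k_\rho(N)$ be the least number of distinct unit fractions with denominators at least $N$ whose sum is $\rho$.

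\begin{theorem}
For all large $N$ we have $k_\rho(N)\le(\alpha-1)N+O_\rho(\log N)$. For every $\epsilon>0$ there is a $c=c(\rho,\epsilon)>0$ such that
\[
k_\rho(N)>(\alpha-1)N+c\log N
\]
holds for all but $O_{\rho,\epsilon}(X^{1/2+\epsilon})$ integers $N\le X$.
\end{theorem}

\begin{proof}
For the upper bound, let $K$ be the largest integer with $H(N,K)\le\rho$. Then $K<\alpha N$, and $\rho-H(N,K)$ is a fraction in $[0,\frac1K)$ whose denominator divides $\den(\rho)L_K$. We conclude as in Theorem \ref{up}.

For the lower bound we go through Section \ref{lower} with $M(N)=\lceil\alpha N\rceil$, $w=t+\alpha+2$ and $\beta=\frac13(\alpha-1)$. An integer $N\in(X,2X]$ is now called cheap if $k_\rho(N)\le(\alpha-1)N+t$, and $X$ is taken large in terms of $\rho$. Lemmas \ref{single} and \ref{cantor} do not involve $\rho$. The other steps change as follows.

\begin{enumerate}
\item In Lemma \ref{difference} we have $\log v_1=(\alpha+o(1))\Lambda(h)$. So the logarithm of $\den\big(S(N')-S(N)\big)$ is larger than $2\beta\Lambda(h)$ and at most $(\alpha+2)\Lambda(h)$.
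\item In Lemma \ref{structure} we have $M(S-\rho)\le\alpha+O_\rho(1/N)$, so the bound in (\ref{budget}) becomes $t+\alpha+1$. The denominator of $r_0$ gains a factor of at most $\den(\rho)$. The statement of the lemma is unchanged.
\item In Lemma \ref{gaplemma} we replace (\ref{window}) by $\beta\Lambda<y\le(\alpha+3+3\beta)\Lambda$. If there is no such mark, then $\den(r'-r)\le e^{2\beta\Lambda}$, so again $\Delta\ne0$. We get
\[
e^{-(\alpha+2+2\beta)\Lambda}\le|\Delta|\le we^{-(\alpha+3+2\beta)\Lambda},
\]
which is a contradiction.
\item The endpoints of the new window have ratio $Q=(\alpha+3+3\beta)/\beta$. The proof of Lemma \ref{onescale} now gives $h<(Q+1)h_1$. We therefore take $I_s=[3^sY,3^{s+R}Y)$, where $R$ is an integer with $3^{R-1}\ge Q+1$. With these intervals, the proof of Lemma \ref{cantor} gives $3^R$ in place of $27$.
\end{enumerate}

The number of cheap integers is thus at most $\sqrt X(\log X)^4(3^ReJ/w)^w$. Taking $t=c\log(2X)$ with $c$ small enough, and summing over dyadic intervals, proves the theorem.
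\end{proof}

\section{Final thoughts and remarks}\label{final}
Our argument always compares two values of $N$, so it says nothing about an individual one. To obtain $E(N)\to\infty$ without exceptions, it would be enough to prove the following statement.

\begin{quote}
For every $\delta\in(0,1)$ there is a $\delta'\in(0,\delta)$ such that, for all large $N$, no rational number $r$ satisfies both $\den(r)\le e^{\delta'N}$ and $|S(N)-r|\le e^{-\delta N}$.
\end{quote}

To see why, note that every prime between $M(N)/2$ and $M(N)$ divides $\den(S(N))$. Hence the last mark of a cheap $N$ exceeds $N$, once $N$ is large. For fixed $t$, the statement and (\ref{chain}) would force each earlier mark, and finally $y_0$, to be at least a positive constant times $N$. This contradicts $y_0=o(N)$. We have not been able to prove the statement. Lemma \ref{structure} leaves room for an $r_0$ whose denominator is exponential in $\sqrt N$, so results on approximations with denominators of polynomial size do not suffice.

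That same freedom in $r_0$ is responsible for the exponent $\frac12$ in Corollary \ref{sparse}, since we learn nothing from two integers at distance less than $Y$. It would be interesting to find a way to compare such integers.

Finally, the constant $0.08$ is certainly not the limit of what is true. Is there a constant $\kappa$ with $E(N)=(\kappa+o(1))\log N$ for almost all $N$?

\begin{thebibliography}{99}
\bibitem{Bl} T. F. Bloom, \emph{Erd\H os Problem \#295}, \url{https://www.erdosproblems.com/295}.
\bibitem{BvD} T. F. Bloom and W. van Doorn, \emph{Optimal bounds for the length and number of unit fraction representations}, arXiv:2611.33241 (2026).
\bibitem{Cr} E. S. Croot III, \emph{On unit fractions with denominators in short intervals}, Acta Arith. 99 (2001), 99--114.
\bibitem{vD} W. van Doorn, \emph{On the non-monotonicity of the denominator of generalized harmonic sums}, arXiv:2411.03073 (2024).
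\bibitem{Er} P. Erd\H os, \emph{On the integer solutions of the equation $1/x_1+\cdots+1/x_n=a/b$} (in Hungarian), Mat. Lapok 1 (1950), 192--210.
\bibitem{EG} P. Erd\H os and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.
\bibitem{ES} P. Erd\H os and E. G. Straus, \emph{Solution to Problem E2232}, Amer. Math. Monthly 78 (1971), 302--303.
\bibitem{Ku} J. K\"ursch\'ak, \emph{On the harmonic series} (in Hungarian), Mat. Fiz. Lapok 27 (1918), 299--300.
\bibitem{LS} J. Lim and S. Steinerberger, \emph{On differences of two harmonic numbers}, arXiv:2405.11354 (2024).
\bibitem{Ma} G. Martin, \emph{Denser Egyptian fractions}, Acta Arith. 95 (2000), 231--260.
\bibitem{OAI} OpenAI, \emph{Short Egyptian fractions}, preprint (September 2026), \url{https://github.com/openai/math}.
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962), 64--94.
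\bibitem{Vo} M. D. Vose, \emph{Egyptian fractions}, Bull. London Math. Soc. 17 (1985), 21--24.
\end{thebibliography}

\end{document}
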